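# On the coupling of virtual and finite elements with boundary elements for exterior Helmholtz problems: spurious resonances and high frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Helmholtz equation outside a bounded obstacle in two or three dimensions. The domain is truncated at a Lipschitz artificial boundary, and virtual or finite elements are coupled there with boundary elements. The existing error analyses of the two classical couplings fix the wavenumber $\kappa$ and exclude the spurious resonances. We give estimates for both with constants independent of $\kappa$. The unmodified symmetric coupling turns out to converge quasi-optimally at every wavenumber, including those at which its continuous formulation is singular. Its instabilities lie in shrinking intervals strictly below the resonances. For the one-equation coupling we prove that $O(\kappa^{d-1})$ boundary unknowns add no pollution to the interior method. With $hp$ finite elements and a suitably sized square or cube as artificial boundary, it is quasi-optimal for analytic non-trapping obstacles at every $\kappa\ge1$, with $O(\kappa^d)$ unknowns.

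## 1. Introduction

A standard way to compute waves outside an obstacle is to discretize a bounded region by a domain method and to close the problem with boundary integral equations on an artificial boundary $\Gamma$. The Johnson–Nédélec coupling (JNC) [15] uses one integral equation and only the single and double layer operators. The Costabel–Han coupling (CHC) [7, 12] uses two equations and is symmetric.

Desiderio, Falletta, Ferrari and Scuderi [8] analysed the JNC with curved virtual elements for the two-dimensional Helmholtz equation and smooth $\Gamma$. Gatica and Meddahi [11] analysed the CHC with virtual elements. For Laplace-type problems, Sayas [25] removed the smoothness of $\Gamma$ from the theory of the JNC, and Steinbach [28] identified the constant $1/4$ that the interior ellipticity should exceed; see also [1].

These results leave two questions open. The first concerns the *spurious resonances*, the values of $\kappa$ for which $\kappa^2$ is a Dirichlet eigenvalue of the whole region enclosed by $\Gamma$. There both coupled formulations are singular, although the physical problem is well posed. The volume component of the continuous symmetric formulation is known to remain unique [27]; see [3, 4] for recent comparisons of the two couplings. This does not imply convergence of the Galerkin solution, because the uniform discrete inf-sup condition fails. Convergence at all wavenumbers has been obtained by changing the formulation, for instance by adding unknowns [13, 18].

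The second question concerns high frequencies, where the resonances become dense and the constants in [8, 11] are not controlled. The closest result is due to Melenk, Perugia and Rieder [20]. They prove $\kappa$-explicit quasi-optimality for the three-field mortar formulation of [18], which uses all four boundary integral operators, on an analytic $\Gamma$. We know of no such result for the JNC or the CHC.

We treat both questions on Lipschitz boundaries, for a class of interior methods that includes virtual and finite elements. The results are as follows.

- Both couplings satisfy error estimates with $\kappa$-independent constants under explicit resolution conditions (Theorem 4.4). For the CHC, the only spectral distance involved is that to the next eigenvalue *strictly above* $\kappa^2$.
- Consequently the CHC converges quasi-optimally for every $\kappa>0$ (Corollary 4.5). So does the plain Galerkin method for the single layer equation (Remark 4.6). For the CHC we also show that the convergence is not locally uniform in $\kappa$ (Proposition 6.1).
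- The boundary element part of the JNC is free of pollution on boxes, analytic boundaries and polygons, outside a set of wavenumbers of arbitrarily small measure (Theorem 5.2). An explicit choice of cube removes this exceptional set (Corollary 5.3).

As in [25, 17], we study the field that the discrete Cauchy data generate *inside* $\Gamma$, where the exact field vanishes. Its trace is orthogonal to the boundary element space. The main observation is that, on such traces, the interior Dirichlet-to-Neumann map is coercive even at its poles, since all eigenvalues below $\kappa^2$ contribute with the favourable sign. The monotonicity of this map between its poles is classical [9]. We combine the observation with Schatz's duality argument [26].

Sections 2 and 3 introduce the problem and its weak formulations. Section 4 contains the error analysis, and Section 5 verifies its hypotheses for concrete spaces. Section 6 shows that the spectral conditions cannot be dropped. Section 7 concludes.

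## 2. The model problem

Let $d\in\{2,3\}$. Let $\Omega_0\subset\mathbb R^d$ be a bounded Lipschitz open set with boundary $\Gamma_0$ and connected exterior $\Omega_e$. For $\kappa\ge\kappa_0>0$ we consider

$$-\Delta u-\kappa^2u=f\ \text{ in }\Omega_e,\qquad u=0\ \text{ on }\Gamma_0,\qquad \partial_ru-i\kappa u=o(r^{(1-d)/2}).\tag{2.1}$$

Functions satisfying the last condition are called outgoing.

Let $D$ be a bounded Lipschitz domain that contains $\overline\Omega_0$ and the support of $f$, and has connected exterior $\Omega_\infty$. The artificial boundary is $\Gamma=\partial D$, with normal $n$ pointing out of $D$. The computational domain is $\Omega=D\setminus\overline\Omega_0$. For the analysis we fix a ball $B\supset\overline D$ and put $\Omega_+=B\setminus\overline D$ and $\Omega_B=B\setminus\overline\Omega_0$.

All pairings are bilinear. We write $\|\cdot\|_G$ for the norm of $L^2(G)$ and

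$$(v,z)_{\kappa,G}=\int_G\nabla v\cdot\nabla z+\kappa^2vz,\qquad \|v\|_{\kappa,G}^2=(v,\bar v)_{\kappa,G}.$$

Problem (2.1) is well posed for every $\kappa>0$. Let $\mathcal RF$ be its solution for a source $F\in L^2(\Omega_B)$, and set

$$C_\kappa=\sup_{\|F\|_{\Omega_B}=1}\|\mathcal RF\|_{\kappa,\Omega_B}.$$

For non-trapping obstacles $C_\kappa$ is bounded. For every obstacle it is polynomially bounded outside a set of wavenumbers of arbitrarily small measure [16].

Let $\mathcal S$ and $\mathcal D$ be the outgoing single and double layer potentials on $\Gamma$, and let $V,K,K',W$ be the usual boundary integral operators [19]. Superscripts $\pm$ denote exterior and interior traces. The potential $w=\mathcal Dv-\mathcal S\psi$ satisfies

$$w^+-w^-=v,\qquad \partial_n^+w-\partial_n^-w=\psi,\tag{2.2}$$

$$w^-=-(\tfrac12-K)v-V\psi,\qquad \partial_n^+w=(\tfrac12-K')\psi-Wv.\tag{2.3}$$

Conversely, an outgoing, piecewise $H^1_{\rm loc}$ solution of the homogeneous equation in $\mathbb R^d\setminus\Gamma$ is the potential of its jumps. In particular, with $\lambda=\partial_n^+u$, the function $\mathcal Du-\mathcal S\lambda$ equals $u$ in $\Omega_\infty$ and vanishes in $D$.

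Finally, let $\varphi_j$ be a real orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ in $D$, with eigenvalues $\mu_j$. We define

$$\delta=\min_j|\mu_j-\kappa^2|,\qquad \delta_+=\min\{\mu_j-\kappa^2:\ \mu_j>\kappa^2\}.$$

The spurious resonances are the zeros of $\delta$. In contrast, $\delta_+>0$ for every $\kappa$.

## 3. The weak formulation of the model problem

Let $H=\{v\in H^1(\Omega):v=0\text{ on }\Gamma_0\}$ and $b(u,v)=\int_\Omega\nabla u\cdot\nabla v-\kappa^2uv$. We allow any $f\in H'$. The exact solution is then the outgoing function with

$$b(u,v)-\langle\lambda,v\rangle=f(v)\qquad\forall v\in H.\tag{3.1}$$

For $\theta\in\{0,1\}$ put

$$N_\theta(u,\lambda)=\theta\lambda+(1-\theta)\big((\tfrac12-K')\lambda-Wu\big).$$

By (2.3), the exact solution satisfies $N_\theta(u,\lambda)=\lambda$ and $(\frac12-K)u+V\lambda=0$. The choice $\theta=1$ gives the JNC, and $\theta=0$ gives the CHC.

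Let $\mathcal T$ be the outgoing Dirichlet-to-Neumann map on $\partial B$. It is symmetric, and $\operatorname{Re}\langle\mathcal Tw,\bar w\rangle\le0$ [21]. We set

$$b_+(w,z)=\int_{\Omega_+}(\nabla w\cdot\nabla z-\kappa^2wz)-\langle\mathcal Tw,z\rangle_{\partial B}.$$

If $w$ is an outgoing solution of the homogeneous equation in $\Omega_\infty$, then

$$b_+(w,z)=-\langle\partial_n^+w,z\rangle\qquad\forall z\in H^1(\Omega_+).\tag{3.2}$$

For $g\in H^{1/2}(\Gamma)$, let $Eg\in H^1(D)$ solve $-\Delta Eg+\kappa^2Eg=0$ with trace $g$. We use the norm $|g|_\kappa=\|Eg\|_{\kappa,D}$ and its dual norm $|\cdot|_*$ on $H^{-1/2}(\Gamma)$. Since $Eg$ is the extension of least norm, extending by zero into $\Omega_0$ gives

$$|v|_\kappa\le\|v\|_{\kappa,\Omega}\qquad\forall v\in H.\tag{3.3}$$

Apply Stein's extension operator and a fixed cut-off to $Eg$. This yields $E_+g\in H^1(\Omega_+)$, which has trace $g$ on $\Gamma$, vanishes near $\partial B$, and satisfies $\|E_+g\|_{\kappa,\Omega_+}\le C|g|_\kappa$ uniformly in $\kappa\ge\kappa_0$. Hence

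$$|b_+(w,E_+g)|\le C\|w\|_{\kappa,\Omega_+}|g|_\kappa.\tag{3.4}$$

## 4. The Galerkin method

Unless $\kappa$ is declared fixed, the constants hidden in $\lesssim$ depend only on the geometry, on $\kappa_0$, and on the numbers $\alpha,M,N$ introduced below.

### 4.1. The discrete variational formulation

Let $Q_h\subset H$ and $X_h\subset H^{-1/2}(\Gamma)$ be finite-dimensional spaces spanned by real functions. No relation between them is required. We seek $(u_h,\lambda_h)\in Q_h\times X_h$ such that

$$\begin{aligned}b_h(u_h,v)-\langle N_\theta(u_h,\lambda_h),v\rangle&=f_h(v)&&\forall v\in Q_h,\\ \langle\psi,(\tfrac12-K)u_h+V\lambda_h\rangle&=0&&\forall\psi\in X_h.\end{aligned}\tag{4.1}$$

The form $b_h$ is symmetric, and real on real functions. We assume that there are $\alpha\in(0,1]$, $M\ge0$, and a seminorm on $H$ with $[\bar v]=[v]\le\|v\|_{\kappa,\Omega}$, such that for all $v,z\in Q_h$:

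**(H1)** $\quad b_h(v,\bar v)\ge\alpha\|\nabla v\|_\Omega^2-\kappa^2\|v\|_\Omega^2$;

**(H2)** $\quad|(b_h-b)(v,z)|\le M[v][z]$ and $|(f_h-f)(v)|\le\operatorname{osc}(f)[v]$ for some number $\operatorname{osc}(f)$.

The best approximation errors are

$$\mathcal E_h(v)=[v]+\inf_{v_h\in Q_h}\|v-v_h\|_{\kappa,\Omega},\qquad \mathcal E^\Gamma_h(\psi)=\inf_{\psi_h\in X_h}|\psi-\psi_h|_*.$$

Let $X_h^\circ=\{g\in H^{1/2}(\Gamma):\langle\psi,g\rangle=0\ \ \forall\psi\in X_h\}$. The resolution of the spaces is measured by four numbers:

$$\eta=\kappa\sup_{\|F\|_{\Omega_B}=1}\mathcal E_h(\mathcal RF),\qquad \eta_\Gamma=\kappa\sup_{\|F\|_{\Omega_B}=1}\mathcal E_h^\Gamma(\partial_n\mathcal RF),\qquad \beta=\sup_{0\ne g\in X_h^\circ}\frac{\kappa\|Eg\|_D}{|g|_\kappa},$$

$$\varepsilon=\sup\big\{\mathcal E_h^\Gamma(\partial_n\varphi):\ \varphi\in\operatorname{span}\{\varphi_j:\mu_j\le2\kappa^2\},\ \|\varphi\|_D\le1\big\}.$$

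None of them involves the inverse of a boundary integral operator. The first is the usual adjoint approximability constant of the physical problem. For $g\in X_h^\circ$ we have

$$|\langle\psi,g\rangle|\le\mathcal E_h^\Gamma(\psi)|g|_\kappa,\qquad \sum_{\mu_j\le2\kappa^2}|\langle\partial_n\varphi_j,g\rangle|^2\le\varepsilon^2|g|_\kappa^2.\tag{4.2}$$

Given any solution of (4.1), let $w_h=\mathcal Du_h-\mathcal S\lambda_h$ and define

$$e=u_h-u\ \text{ in }\Omega,\qquad e_+=w_h-u\ \text{ in }\Omega_\infty,\qquad y=w_h|_D,\qquad g=y|_\Gamma.$$

By (2.2), (2.3) and the second equation of (4.1),

$$g\in X_h^\circ,\qquad e_+=e+g\ \text{ on }\Gamma,\qquad \lambda_h-\lambda=\partial_ne_+-\partial_ny.\tag{4.3}$$

**Lemma 4.1.** Let $v\in Q_h$ and $z\in H^1(\Omega_+)$ be such that $\xi=(z-v)|_\Gamma\in X_h^\circ$. Then

$$b(e,v)+r(v)+b_+(e_+,z)+\langle\partial_ny,\theta v+\xi\rangle=\langle\lambda,\xi\rangle,\tag{4.4}$$

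where $r(v)=(b_h-b)(u_h,v)-(f_h-f)(v)$.

*Proof.* By (2.2) and (2.3), $N_\theta(u_h,\lambda_h)=\partial_n^+w_h-\theta\partial_ny$. Subtracting (3.1) from (4.1) gives

$$b(e,v)+r(v)=\langle\partial_ne_+-\theta\partial_ny,v\rangle.$$

By (3.2), $b_+(e_+,z)=-\langle\partial_ne_+,v+\xi\rangle$. By (4.3) and $\langle\lambda_h,\xi\rangle=0$, we have $\langle\partial_ne_+,\xi\rangle=\langle\partial_ny-\lambda,\xi\rangle$. Combining the three identities gives (4.4). ∎

The next lemma is the key to the resonances. It holds also when $\delta=0$, in which case $y$ is not determined by its trace.

**Lemma 4.2.** Let $y\in H^1(D)$ satisfy $\Delta y+\kappa^2y=0$ and have trace $g\in X_h^\circ$. Then $\langle\partial_ny,\bar g\rangle$ is real, and

$$\langle\partial_ny,\bar g\rangle\ge\Big(1-6\beta^2-\frac{\varepsilon^2}{\delta_+}\Big)|g|_\kappa^2.$$

*Proof.* Put $y_j=\int_Dy\varphi_j$, $c_j=\int_D(Eg)\varphi_j$ and $s_j=\langle\partial_n\varphi_j,g\rangle$. Green's second identity gives

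$$(\mu_j-\kappa^2)y_j=-s_j=(\mu_j+\kappa^2)c_j.\tag{4.5}$$

Since $y-Eg\in H_0^1(D)$, Green's first identity gives, for every $\zeta\in H^{1/2}(\Gamma)$,

$$\langle\partial_ny,\zeta\rangle=(Eg,E\zeta)_{\kappa,D}-2\kappa^2\int_Dy\,E\zeta.\tag{4.6}$$

Take $\zeta=\bar g$ and use Parseval's identity. If $\mu_j=\kappa^2$, then $c_j=0$ by (4.5), so the undetermined coefficient $y_j$ does not contribute. Therefore

$$\langle\partial_ny,\bar g\rangle=|g|_\kappa^2-\sum_{\mu_j\ne\kappa^2}\frac{2\kappa^2|s_j|^2}{(\mu_j+\kappa^2)(\mu_j-\kappa^2)}.\tag{4.7}$$

We split the sum into three parts.

- The terms with $\mu_j<\kappa^2$ are non-positive, and can be discarded.
- The terms with $\kappa^2<\mu_j\le2\kappa^2$ add up to at most $\varepsilon^2|g|_\kappa^2/\delta_+$, by (4.2).
- Each remaining term equals $2\kappa^2\frac{\mu_j+\kappa^2}{\mu_j-\kappa^2}|c_j|^2\le6\kappa^2|c_j|^2$. These add up to at most $6\beta^2|g|_\kappa^2$. ∎

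For the JNC we also need the size of $y$.

**Lemma 4.3.** In the setting of Lemma 4.2, let $\delta>0$ and $\rho=3\beta+\kappa\varepsilon/\delta$. Then

$$\kappa\|y\|_D\le\rho|g|_\kappa,\qquad |\langle\partial_ny,\zeta\rangle-(Eg,E\zeta)_{\kappa,D}|\le2\rho|g|_\kappa|\zeta|_\kappa.\tag{4.8}$$

Moreover, for every fixed open set $\omega$ with $\overline\omega\subset D$ and every $N\ge0$,

$$\kappa\|y\|_\omega\lesssim\big(\kappa\varepsilon/\delta+\kappa^{-N}\beta\big)|g|_\kappa.\tag{4.9}$$

*Proof.* Let $P$ be the $L^2(D)$-projection onto the eigenfunctions with $\mu_j\le2\kappa^2$. By (4.5) and (4.2),

$$\|Py\|_D\le\frac\varepsilon\delta|g|_\kappa,\qquad \|(I-P)y\|_D\le3\|Eg\|_D\le\frac{3\beta}\kappa|g|_\kappa.\tag{4.10}$$

Together with (4.6), this proves (4.8).

For (4.9) we use finite propagation speed, as in [6]. Let $A$ be the square root of the Dirichlet realization of $-\Delta$ in $D$, and let $t_0=\operatorname{dist}(\omega,\Gamma)$. For $G\in C_c^\infty(\omega)$ and $|t|<t_0$, the wave $\cos(tA)G$ is smooth and compactly supported in $D$. Hence $I(t)=\int_Dy\cos(tA)G$ satisfies $I''=-\kappa^2I$ and $I'(0)=0$. It follows that

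$$\cos(tA)y=\cos(t\kappa)y\quad\text{in }\omega,\qquad|t|<t_0.$$

Choose an even Schwartz function $\phi\ge0$ with $\phi(0)=1$ and Fourier transform supported in $(-t_0,t_0)$. The function $m(s)=\phi(s-\kappa)+\phi(s+\kappa)$ is a superposition of the functions $\cos(ts)$ with $|t|<t_0$. Thus $m(A)y=m(\kappa)y$ in $\omega$, and $m(\kappa)\ge1$. Since $m$ is bounded and $m(s)\lesssim\kappa^{-N}$ for $s\ge\sqrt2\kappa$, we obtain

$$\|y\|_\omega\lesssim\|Py\|_D+\kappa^{-N}\|(I-P)y\|_D.$$

Now apply (4.10). ∎

### 4.2. Error estimate in the energy norm

**Theorem 4.4.** Assume (H1) and (H2), fix $N\ge0$, and put

$$\mathcal E=\mathcal E_h(u)+\mathcal E_h^\Gamma(\lambda)+\operatorname{osc}(f).$$

There are $c,C>0$, independent of $\kappa\ge\kappa_0$, of the discrete spaces and of the data, with the following properties.

**(a) Symmetric coupling.** Let $\theta=0$ and

$$\eta+\eta_\Gamma+\beta\le c,\qquad 4\varepsilon^2\le\delta_+.\tag{4.11}$$

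Then (4.1) is solvable, $u_h$ and $w_h|_{\Omega_\infty}$ are unique, and

$$\|u-u_h\|_{\kappa,\Omega}+\|u-w_h\|_{\kappa,\Omega_+}+|\lambda-N_\theta(u_h,\lambda_h)|_*\le C\mathcal E.\tag{4.12}$$

**(b) One-equation coupling.** Let $\theta=1$, $\alpha>1/4$, $\delta>0$ and

$$\eta+(1+\kappa^{-N}C_\kappa)\beta+\kappa(1+C_\kappa)\frac\varepsilon\delta\le c.\tag{4.13}$$

Then (4.1) has a unique solution, and (4.12) holds, where now $N_1(u_h,\lambda_h)=\lambda_h$.

*Proof.* We first estimate an arbitrary solution of (4.1). Let $u_I\in Q_h$ be the best approximation of $u$, and put $e_h=u_h-u_I$. Let $U\in L^2(\Omega_B)$ equal $e$ in $\Omega$ and $e_+$ in $\Omega_+$. Define

$$\mathcal N^2=\|e_h\|_{\kappa,\Omega}^2+\|e_+\|_{\kappa,\Omega_+}^2+|g|_\kappa^2.$$

*Step 1: energy estimate.* In (4.4) take $v=\bar e_h$ and $z=\overline{e_++E_+(u-u_I)}$. Then $\xi=\bar g$ by (4.3). We have

$$b(e,v)+r(v)=b_h(e_h,v)+(b_h-b)(u_I,v)+b(u_I-u,v)-(f_h-f)(v),$$

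and $[u_I]\le\mathcal E_h(u)$. Hence (H2), (3.3), (3.4) and (4.2) give

$$b_h(e_h,\bar e_h)+\operatorname{Re}b_+(e_+,\bar e_+)+\operatorname{Re}\langle\partial_ny,\theta\bar e_h+\bar g\rangle\lesssim\mathcal E\mathcal N.$$

By (H1) and the sign of $\mathcal T$, the first two terms add up to at least

$$\alpha\|e_h\|_{\kappa,\Omega}^2+\|e_+\|_{\kappa,\Omega_+}^2-2\kappa^2\big(\|e_h\|_\Omega^2+\|e_+\|_{\Omega_+}^2\big).$$

In case (a), Lemma 4.2 bounds the third term below by $\frac12|g|_\kappa^2$, provided $6c^2\le1/4$.

In case (b), (4.8) and (3.3) bound it below by

$$(1-2\rho)|g|_\kappa^2-(1+2\rho)|g|_\kappa\|e_h\|_{\kappa,\Omega}.$$

Here $\rho\le3c$. Since $\alpha>1/4$, the quadratic form $\alpha s^2-(1+2\rho)st+(1-2\rho)t^2$ is uniformly positive definite for small $c$.

In both cases $\kappa\|e_h\|_\Omega\le\kappa\|e\|_\Omega+\mathcal E$, and we conclude that

$$\mathcal N\lesssim\mathcal E+\kappa\|U\|_{\Omega_B}.\tag{4.14}$$

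*Step 2: duality.* Let $F=\bar U$ and $z=\mathcal RF$. Apply Green's identity in $\Omega$ and in $\Omega_+$, and recall that $U$ has the jump $g$. This gives

$$\|U\|_{\Omega_B}^2=b(e,z)+b_+(e_+,z)+\langle\partial_nz,g\rangle.$$

Let $z_h\in Q_h$ be the best approximation of $z$. Subtract (4.4) with the test pair $z_h$ and $z-E_+(z-z_h)$, for which $\xi=0$:

$$\|U\|_{\Omega_B}^2=b(e,z-z_h)+b_+(e_+,E_+(z-z_h))-r(z_h)+\langle\partial_nz,g\rangle-\theta\langle\partial_ny,z_h\rangle.\tag{4.15}$$

We have $[u_h]\le\mathcal N+\mathcal E$ and $[z_h]\le\mathcal E_h(z)$. So the first three terms on the right are bounded by a constant times $(\mathcal N+\mathcal E)\,\kappa^{-1}\eta\|U\|_{\Omega_B}$.

In case (a) the last term is absent, and $|\langle\partial_nz,g\rangle|\le\kappa^{-1}\eta_\Gamma\|U\|_{\Omega_B}\,\mathcal N$ by (4.2).

In case (b) we write the last two terms as $J+\langle\partial_ny,z-z_h\rangle$, where

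$$J=\langle\partial_nz,g\rangle-\langle\partial_ny,z\rangle.$$

By (4.8), $|\partial_ny|_*\le(1+2\rho)|g|_\kappa$. Thus $\langle\partial_ny,z-z_h\rangle$ obeys the same bound as the first three terms.

To estimate $J$, fix a smooth $\chi$ that equals $1$ near $\Gamma$ and $0$ near $\overline\Omega_0$. Fix also an open set $\omega$ containing $D\cap\operatorname{supp}\nabla\chi$, with $\overline\omega\subset D$. Green's second identity in $D$ gives

$$J=\int_Dy\,(\Delta+\kappa^2)(\chi z)=\int_Dy\,\big(-\chi F+2\nabla\chi\cdot\nabla z+z\Delta\chi\big).$$

By Lemma 4.3,

$$\kappa|J|\lesssim\kappa\big(\|y\|_D+C_\kappa\|y\|_\omega\big)\|U\|_{\Omega_B}\lesssim\Big((1+\kappa^{-N}C_\kappa)\beta+\kappa(1+C_\kappa)\frac\varepsilon\delta\Big)\mathcal N\|U\|_{\Omega_B}.$$

In both cases, then, (4.15) yields $\kappa\|U\|_{\Omega_B}\lesssim c(\mathcal N+\mathcal E)$. For small $c$, (4.14) gives $\mathcal N\lesssim\mathcal E$.

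This bounds the first two terms of (4.12). The third equals $|\partial_ne_+-\theta\partial_ny|_*$. It is bounded by means of (3.2), (3.4) and, if $\theta=1$, (4.8).

*Step 3: solvability.* Apply the estimate with $f=0$ and $f_h=0$. In case (b) it shows that the square system (4.1) has trivial kernel.

In case (a) it shows that every element of the kernel has $u_h=0$ and $w_h=0$ in $\Omega_\infty$. This is the uniqueness claim. After changing the sign of its second equation, the system has a complex symmetric matrix. Its range is therefore the annihilator of its kernel. The right-hand side $(f_h,0)$ annihilates all vectors of the form $(0,\psi)$, so a solution exists. ∎

We call a sequence of discretizations *convergent* if $\alpha$ and $M$ are fixed, and $\mathcal E_h(v)\to0$ and $\mathcal E_h^\Gamma(\psi)\to0$ for all $v\in H$ and $\psi\in H^{-1/2}(\Gamma)$.

**Corollary 4.5.** Fix any $\kappa>0$, resonant or not, and any Lipschitz artificial boundary. For every convergent sequence of discretizations, the CHC is solvable and satisfies (4.12) for all sufficiently small $h$.

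*Proof.* The maps $F\mapsto\mathcal RF|_\Omega\in H$ and $F\mapsto\partial_n\mathcal RF\in H^{-1/2}(\Gamma)$ are compact, so $\eta,\eta_\Gamma\to0$. The number $\varepsilon$ is a supremum over a bounded finite-dimensional set, so $\varepsilon\to0$. A bounded sequence $g_h\in X_h^\circ$ tends weakly to zero, and $E:H^{1/2}(\Gamma)\to L^2(D)$ is compact, so $\beta\to0$. Since $\delta_+>0$, (4.11) eventually holds. ∎

**Remark 4.6 (the single layer equation).** Fix $\kappa>0$, and let $V\lambda=G$ have a solution $\lambda$. This is the case, for example, when $G$ is the trace of an incident plane wave. Suppose that $\mathcal E_h^\Gamma\to0$ pointwise. Then for small $h$ the Galerkin system in $X_h$ is solvable, and

$$\|\mathcal S\lambda-\mathcal S\lambda_h\|_{H^1(\Omega_+)}\le C\,\mathcal E_h^\Gamma(\lambda),$$

even at a resonance.

To see this, let $w=\mathcal S(\lambda-\lambda_h)$ and $g=w|_\Gamma\in X_h^\circ$. The jump relation, (3.2) and Lemma 4.2 give

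$$\mathcal E_h^\Gamma(\lambda)|g|_\kappa\ge\operatorname{Re}\langle\partial_n^-w-\partial_n^+w,\bar g\rangle\ge\tfrac12|g|_\kappa^2-\kappa^2\|w\|_{\Omega_+}^2.$$

The exterior Dirichlet solution operator is bounded into $H^1(\Omega_+)$, hence compact into $L^2(\Omega_+)$. So the last term is $o(1)|g|_\kappa^2$, and the estimate follows. With $\lambda=0$ it shows that the kernel of the symmetric Galerkin matrix lies in $\ker V$. This kernel is annihilated by $G=V\lambda$, which gives solvability.

## 5. The discrete scheme

In this section $\kappa\ge1$.

### 5.1. The interior space: validity of (H1), (H2) and bounds for $\eta$

**Finite elements.** With exact forms, (H1) and (H2) hold with $\alpha=1$ and $[\cdot]=0$.

We use the following result of Melenk and Sauter [21, 22]; see also [10]. Let $\Gamma_0$ be analytic and let $C_\kappa\le C_0\kappa^N$. Let $Q_h$ consist of continuous elements of degree $p$ on a quasi-uniform mesh whose element maps are affine maps composed with uniformly analytic ones. Then for every $c>0$ there are $c',c''>0$, independent of $\kappa$, such that

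$$\kappa h/p\le c'\quad\text{and}\quad p\ge c''\log(2\kappa)\qquad\Longrightarrow\qquad\eta\le c.\tag{5.1}$$

Their proof splits $\mathcal RF$ in $\Omega_B$ and approximates the parts element by element. It therefore applies to meshes of $\Omega\subset\Omega_B$.

**Virtual elements.** Consider the enhanced, possibly curved, virtual element space of order $p$ from [2, 8]. Let $\Pi^\nabla$ and $\Pi^0$ be the elementwise $H^1$ and $L^2$ projections onto polynomials of degree $p$. We take $f_h(v)=\int_\Omega f\,\Pi^0v$ and

$$b_h(v,z)=\sum_T\Big(\int_T\nabla\Pi^\nabla v\cdot\nabla\Pi^\nabla z+s^T(v-\Pi^\nabla v,z-\Pi^\nabla z)-\kappa^2\int_T\Pi^0v\,\Pi^0z\Big).$$

Suppose that on the range of $I-\Pi^\nabla$ the stabilization $s^T$ lies between $\alpha_*$ and $\alpha^*$ times the Dirichlet form. Let $[v]$ be the distance from $v$ to the piecewise polynomials of degree $p$, in the broken version of $\|\cdot\|_{\kappa,\Omega}$. By orthogonality of the projections, (H1) and (H2) hold with

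$$\alpha=\min(1,\alpha_*),\qquad M=\max(1,\alpha^*),\qquad\operatorname{osc}(f)=\kappa^{-1}\|f-\Pi^0f\|_\Omega.$$

For fixed $p$, multiplying $s^T$ by a mesh-independent constant ensures $\alpha>1/4$.

For $\kappa h\le1$ and $s\in\{1,p\}$, the interpolation estimates in [2] and [8, Lemma 4.1 and the proof of Lemma 5.1] give $\mathcal E_h(v)\lesssim h^s\|v\|_{H^{s+1}(\Omega)}$. If $\Gamma_0$ is smooth, it follows that

$$\eta\lesssim\kappa h+(\kappa h)^p(1+\kappa C_\kappa).\tag{5.2}$$

The argument is a version of the splitting in [5]. Let $R_0=(-\Delta+\kappa^2)^{-1}$ with Dirichlet conditions on $\partial\Omega_B$, and let $T_0=2\kappa^2R_0$. Put

$$z_1=R_0\sum_{j=0}^{p-1}T_0^jF,\qquad z_2=\mathcal RF-z_1.$$

Then $\|z_1\|_{H^2(\Omega_B)}+\kappa\|z_1\|_{\kappa,\Omega_B}\lesssim\|F\|_{\Omega_B}$. The function $z_2$ vanishes on $\Gamma_0$ and solves the Helmholtz equation with source $T_0^pF$. The $H^s$ norm of this source is $\lesssim\kappa^s\|F\|_{\Omega_B}$ for $s\le2p$. Elliptic regularity on nested subdomains gives $\|z_2\|_{H^{p+1}(\Omega)}\lesssim\kappa^p(C_\kappa+\kappa^{-1})\|F\|_{\Omega_B}$, and (5.2) follows.

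### 5.2. The boundary space: bounds for $\beta$ and $\varepsilon$

We consider three classes of artificial boundaries:

- **(G1)** $D$ is a rectangle or a rectangular box;
- **(G2)** $\Gamma$ is analytic;
- **(G3)** $d=2$ and $D$ is a polygon.

Let $X_h$ consist of the discontinuous piecewise polynomials of degree $q-1\ge0$ on a shape-regular partition of $\Gamma$ into segments or triangles. In case (G2), elements and polynomials are defined through finitely many fixed analytic charts. Let $h_\Gamma$ be the largest element diameter. Given $c_1,r_0\in(0,1]$, we require:

**(M)** $h_\Gamma\le c_1\min(1,q/\kappa)$. In case (G3), in addition, each element $T$ either lies within distance $r_0$ of a vertex, or has diameter $h_T\le c_1r_T$, where $r_T$ is its distance to the vertices.

**Lemma 5.1.** If (M) holds with $c_1$ small enough, then

$$\beta\lesssim c_1^{1/2},\qquad \varepsilon\lesssim(\kappa/r_0)^{1+d/2}e^{-q}+\kappa^{3/2}r_0^{1/4}.$$

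*Proof.* We use the Rellich–Nečas inequality for Lipschitz domains [24, 19]. If $\zeta\in H_0^1(D)$ and $\Delta\zeta\in L^2(D)$, then

$$\|\partial_n\zeta\|_\Gamma^2\lesssim\|\nabla\zeta\|_D\big(\|\nabla\zeta\|_D+\|\Delta\zeta\|_D\big).\tag{5.3}$$

If $-\Delta\zeta+\kappa^2\zeta=G$, this gives $\|\partial_n\zeta\|_\Gamma\lesssim\kappa^{-1/2}\|G\|_D$. Since $\int_DG\,Eg=-\langle\partial_n\zeta,g\rangle$, we obtain $\|Eg\|_D\lesssim\kappa^{-1/2}\|g\|_\Gamma$.

A function $g\in X_h^\circ$ equals its own $L^2$ projection error. That error is $\lesssim(h_\Gamma/q)\|g\|_{H^1(\Gamma)}$ for $g\in H^1(\Gamma)$. By interpolation, $\|g\|_\Gamma\lesssim(h_\Gamma/q)^{1/2}|g|_\kappa$ for $g\in X_h^\circ$. Hence $\beta\lesssim(\kappa h_\Gamma/q)^{1/2}\le c_1^{1/2}$.

Next let $\varphi=\sum_{\mu_j\le2\kappa^2}a_j\varphi_j$ with $\|\varphi\|_D\le1$. As in [14], introduce

$$\Phi(x,t)=\sum_ja_j\varphi_j(x)\cosh(\sqrt{\mu_j}\,t).$$

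This function is harmonic in $D\times\mathbb R$, vanishes on $\Gamma\times\mathbb R$, and satisfies $\|\Phi(\cdot,t)\|_D\le e^{\sqrt2\kappa|t|}$.

For an element $T$, put $\varrho=\min(\varrho_0,q/\kappa)$, where $\varrho_0$ is a small geometric constant. In case (G3) put instead $\varrho=\min(\varrho_0,q/\kappa,\varrho_0r_T)$, and leave aside the elements within distance $r_0$ of a vertex. By (M), $h_T\lesssim c_1\varrho$ and $\varrho\gtrsim r_0/\kappa$.

We apply derivative estimates for harmonic functions to $\Phi$ on a ball of radius $\varrho$ centred on $T\times\{0\}$. In cases (G1) and (G3) these are interior estimates, after odd reflection. In case (G2) they are the analytic boundary estimates of [23], which are uniform under dilation for $\varrho\le\varrho_0$. They give

$$\sup_T|\nabla^m\varphi|\le C^{m+1}m!\,\varrho^{-m-d/2}e^{\sqrt2\kappa\varrho}\qquad(m\ge0).$$

Since $\kappa\varrho\le q$, the Taylor polynomial of $\partial_n\varphi$ of degree $q-1$ on $T$ has uniform error

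$$\lesssim\varrho^{-1-d/2}(Ch_T/\varrho)^q\lesssim(\kappa/r_0)^{1+d/2}e^{-q},$$

if $c_1$ is small. As $|\cdot|_*\lesssim\|\cdot\|_\Gamma$, this accounts for the first term in the bound for $\varepsilon$.

On the union $\Sigma$ of the remaining elements we approximate $\partial_n\varphi$ by zero. By (5.3), $\|\partial_n\varphi\|_\Gamma\lesssim\kappa^{3/2}$. The embedding $H^{1/2}(\Gamma)\subset L^4(\Gamma)$ gives $\|\zeta\|_\Sigma\lesssim r_0^{1/4}|\zeta|_\kappa$ for all $\zeta\in H^{1/2}(\Gamma)$. This accounts for the second term. ∎

### 5.3. The one-equation coupling at high frequency

**Theorem 5.2.** Assume (H1) and (H2) with $\alpha>1/4$, and one of (G1)–(G3). Given $C_0$ and $N$, there are $c,c_1,c_2,c_3,C>0$ such that the following holds for every $\kappa\ge1$ with

$$C_\kappa+\delta^{-1}\le C_0\kappa^N.$$

If $\eta\le c$, $q\ge c_2\log(2\kappa)$, and (M) holds with $r_0=(2\kappa)^{-c_3}$, then the JNC has a unique solution and

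$$\|u-u_h\|_{\kappa,\Omega}+|\lambda-\lambda_h|_*\le C\big(\mathcal E_h(u)+\mathcal E_h^\Gamma(\lambda)+\operatorname{osc}(f)\big).\tag{5.4}$$

The conditions on $X_h$ can be met with $\dim X_h\lesssim\kappa^{d-1}$.

*Proof.* By Lemma 5.1, the left-hand side of (4.13) is at most a constant times

$$c+c_1^{1/2}+(2\kappa)^{2N+1+(1+d/2)(1+c_3)-c_2}+(2\kappa)^{2N+5/2-c_3/4}.$$

Choose $c$ and $c_1$ small, then $c_3$ large, then $c_2$ large, and apply Theorem 4.4(b).

For the count, take $q\simeq\log(2\kappa)$ and a quasi-uniform mesh with $h_\Gamma\simeq\min(1,q/\kappa)$. This gives $O(\kappa^{d-1})$ unknowns. In case (G3), geometric grading adds $O(\log(2\kappa))$ elements at each vertex, and hence $O(\log^2(2\kappa))$ unknowns. ∎

The only resolution requirement on the interior space is $\eta\le c$. This is the condition that Schatz's argument requires with an exact transparent boundary condition. For the curved virtual elements of [8] and a smooth non-trapping obstacle, (5.2) reduces it to the smallness of $\kappa^{p+1}h^p$.

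The hypothesis on $\delta$ excludes very few wavenumbers. Weyl's law gives $\sum_j\mu_j^{-(d+1)/2}<\infty$. Hence, for small $\gamma>0$, we have $\delta\ge\gamma\kappa^{-d}$ for all $\kappa\ge1$ outside a set of measure $O(\gamma)$. Since $\Gamma$ is ours to choose, the hypothesis can also be met at every wavenumber.

**Corollary 5.3.** Let $\Gamma_0$ be analytic, and let $L_0\ge2$ be such that $\overline\Omega_0$ and the support of $f$ lie in $(-L_0/2,L_0/2)^d$. For each $\kappa\ge1$ choose $L\in[L_0,2L_0]$ with

$$\kappa^2L^2/\pi^2\in\mathbb N_0+\tfrac12,$$

and let $D=(-L/2,L/2)^d$. Take finite elements as in (5.1) and boundary elements as in Theorem 5.2. Then the JNC satisfies (5.4), with a constant independent of $\kappa$, whenever $C_\kappa\le C_0\kappa^N$. For a non-trapping obstacle this includes every $\kappa\ge1$. The resolution conditions can be met with $O(\kappa^d)$ interior and $O(\kappa^{d-1})$ boundary unknowns.

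*Proof.* Such an $L$ exists because $3\kappa^2L_0^2/\pi^2>1$. All Dirichlet eigenvalues of $D$ are integer multiples of $\pi^2/L^2$, so $\delta\ge\pi^2/(8L_0^2)$. With $B$ fixed, the geometric constants above are uniform for $L\in[L_0,2L_0]$. Apply Theorem 5.2 and (5.1), with $p\simeq\log(2\kappa)$ and $h\simeq p/\kappa$ for the count. ∎

## 6. The role of the spectral conditions

To isolate the effect of the boundary elements, we solve the interior equation exactly in this section: $Q_h=H$, $b_h=b$ and $f_h=f$. Let $\mu$ be a Dirichlet eigenvalue of $D$ with eigenfunction $\varphi$.

The condition $\delta>0$ cannot be removed from Theorem 4.4(b). This reflects the known loss of information in a single integral equation at a resonance [4].

Indeed, let $\kappa^2=\mu$, and let $w_+$ be the outgoing solution in $\Omega_\infty$ with $\partial_nw_+=\partial_n\varphi$. Choose $\tilde u\in H$ with the same trace on $\Gamma$ as $w_+$, and set $f=b(\tilde u,\cdot)$. The function equal to $w_+$ in $\Omega_\infty$ and to $\varphi$ in $D$ has jumps $(\tilde u,0)$ and zero interior trace. So $(\tilde u,0)$ solves the JNC for every $X_h$. It is not the solution of (3.1), because $\partial_n\varphi\ne0$.

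For the CHC, the next result shows that instabilities do occur in the intervals excluded by (4.11).

**Proposition 6.1.** Suppose that $\mathcal E_h^\Gamma\to0$ pointwise and that $\partial_n\varphi\notin X_h$. Let $\varepsilon_h$ be the value of $\varepsilon$ at $\kappa^2=\mu$. For small $h$ there are wavenumbers $\kappa_h$ with

$$0<\mu-\kappa_h^2<8\varepsilon_h^2$$

and data $f^{(h)}\to0$ in $H'$ with the following property. The exact solutions tend to zero, but the CHC has solutions for which $\|u-u_h\|_{H^1(\Omega)}+\|u-w_h\|_{H^1(\Omega_+)}$ stays bounded away from zero.

*Proof.* All constants below are uniform for $\kappa^2$ near $\mu$. For $g\in H^{1/2}(\Gamma)$, let $(e,e_+)$ be the outgoing solution of the homogeneous equation in $\Omega\cup\Omega_\infty$ that vanishes on $\Gamma_0$, has jump $e_+-e=g$, and has continuous normal derivative. Put $\mathcal W_\kappa g=-\partial_ne_+$.

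Define $\mathcal W^0$ in the same way for the operator $-\Delta+1$. By Green's identity it is real, symmetric and non-negative. The difference of the two transmission solutions has no jumps, and is therefore $H^2$ near $\Gamma$. Hence $\mathcal W_\kappa-\mathcal W^0$ is bounded from $H^{1/2}(\Gamma)$ to $L^2(\Gamma)$. By compactness,

$$|\langle(\mathcal W_\kappa-\mathcal W^0)g,\xi\rangle|\le o(1)\,\|g\|_{H^{1/2}}\|\xi\|_{H^{1/2}}\qquad\forall\xi\in X_h^\circ.\tag{6.1}$$

For $\kappa^2$ slightly below $\mu$, let $\Lambda_\kappa g=\partial_ny$, where $y$ is the solution of the Helmholtz equation in $D$ with trace $g$. The operator $\Lambda_\kappa$ is real, symmetric and norm continuous in $\kappa$. So the function

$$\nu(\kappa)=\inf\big\{\langle(\mathcal W^0+\Lambda_\kappa)g,\bar g\rangle:\ g\in X_h^\circ,\ \|g\|_{H^{1/2}}=1\big\}$$

is continuous.

At $\kappa^2=\mu-8\varepsilon_h^2$ and for small $h$, we have $\delta_+=8\varepsilon_h^2$ and $\varepsilon^2\le2\varepsilon_h^2$. Lemma 4.2 then gives $\nu>0$. Since $\partial_n\varphi\notin X_h$, some $g\in X_h^\circ$ has $\langle\partial_n\varphi,g\rangle\ne0$. By (4.7), $\nu\to-\infty$ as $\kappa^2\uparrow\mu$. Therefore $\nu(\kappa_h)=0$ at an intermediate value.

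At $\kappa_h$ the form is non-negative on $X_h^\circ$ with infimum zero, so it has normalized approximate null vectors. By (6.1) and the Hahn–Banach theorem, there are $g\in X_h^\circ$ of norm one and $\psi_h\in X_h$ such that

$$(\mathcal W_{\kappa_h}+\Lambda_{\kappa_h})g=\lambda+\psi_h,\qquad\|\lambda\|_{H^{-1/2}}=o(1).$$

Let $u$ be the outgoing solution in $\Omega_\infty$ with $\partial_n^+u=\lambda$. Extend it into $\Omega$ by a bounded lifting with values in $H$, and define $f^{(h)}$ by (3.1). Both $u$ and $f^{(h)}$ tend to zero.

Now put $u_h=u+e$ and $\lambda_h=-\psi_h$. The function equal to $u+e_+$ in $\Omega_\infty$ and to $y$ in $D$ has jumps $(u_h,\lambda_h)$, so it is $w_h$. Its interior trace is $g\in X_h^\circ$, and $b(e,v)=\langle\partial_ne_+,v\rangle$ for all $v\in H$. Thus $(u_h,\lambda_h)$ solves the CHC. Its error $(e,e_+)$ has a jump of norm one, and the trace theorem completes the proof. ∎

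## 7. Conclusions and perspectives

The two classical couplings behave differently near a spurious resonance. The symmetric one converges quasi-optimally at the resonance itself, on every Lipschitz boundary. Once the spaces are fine enough, it can be unstable only in an interval of $\kappa^2$ of length $O(\varepsilon^2)$ below the eigenvalue. The one-equation coupling fails at the resonance, but a polynomially small distance from the spectrum is enough for estimates that are uniform in $\kappa$. A suitably sized cube provides that distance at every wavenumber.

The results have some limitations. They assume exact evaluation of the boundary integrals, which matters near a resonance because the matrices are ill conditioned there. The condition $\eta\le c$ describes the asymptotic regime; sharp pre-asymptotic bounds are not proved. An $hp$ version for virtual elements requires, in addition, stability constants independent of the degree. Finally, Theorem 4.4 covers general polyhedra in three dimensions, but an $O(\kappa^2)$ count of boundary unknowns for them would require a bound for $\varepsilon$ on meshes graded towards the edges.

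## References

1. M. Aurada, M. Feischl, T. Führer, M. Karkulik, J. M. Melenk, D. Praetorius. Classical FEM-BEM coupling methods: nonlinearities, well-posedness, and adaptivity. *Comput. Mech.* 51 (2013).
2. L. Beirão da Veiga, A. Russo, G. Vacca. The virtual element method with curved edges. *ESAIM Math. Model. Numer. Anal.* 53 (2019).
3. A. Boisneault, M. Bonazzoli, X. Claeys, P. Marchand. Discrete FEM-BEM coupling with the Generalized Optimized Schwarz Method. arXiv:2601.16817.
4. A. Boisneault, M. Bonazzoli, X. Claeys, P. Marchand. Multi-domain FEM-BEM coupling with several impenetrable obstacles. arXiv:2607.19896.
5. T. Chaumont-Frelet, S. Nicaise. Wavenumber explicit convergence analysis for finite element discretizations of general wave propagation problems. *IMA J. Numer. Anal.* 40 (2020).
6. J. Cheeger, M. Gromov, M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. *J. Differential Geom.* 17 (1982).
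7. M. Costabel. Symmetric methods for the coupling of finite elements and boundary elements. In *Boundary Elements IX*, Vol. 1, 1987.
8. L. Desiderio, S. Falletta, M. Ferrari, L. Scuderi. On the coupling of the Curved Virtual Element Method with the one-equation Boundary Element Method for 2D exterior Helmholtz problems. arXiv:2107.04794.
9. L. Friedlander. Some inequalities between Dirichlet and Neumann eigenvalues. *Arch. Rational Mech. Anal.* 116 (1991).
10. J. Galkowski, D. Lafontaine, E. A. Spence, J. Wunsch. Decompositions of high-frequency Helmholtz solutions via functional calculus, and application to the finite element method. *SIAM J. Math. Anal.* 55 (2023).
11. G. N. Gatica, S. Meddahi. Coupling of virtual element and boundary element methods for the solution of acoustic scattering problems. *J. Numer. Math.* 28 (2020).
12. H. Han. A new class of variational formulations for the coupling of finite and boundary element methods. *J. Comput. Math.* 8 (1990).
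13. R. Hiptmair, P. Meury. Stabilized FEM-BEM coupling for Helmholtz transmission problems. *SIAM J. Numer. Anal.* 44 (2006).
14. D. Jerison, G. Lebeau. Nodal sets of sums of eigenfunctions. In *Harmonic Analysis and Partial Differential Equations*, University of Chicago Press, 1999.
15. C. Johnson, J.-C. Nédélec. On the coupling of boundary integral and finite element methods. *Math. Comp.* 35 (1980).
16. D. Lafontaine, E. A. Spence, J. Wunsch. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. *Comm. Pure Appl. Math.* 74 (2021).
17. A. R. Laliena, F.-J. Sayas. Theoretical aspects of the application of convolution quadrature to scattering of acoustic waves. *Numer. Math.* 112 (2009).
18. L. Mascotto, J. M. Melenk, I. Perugia, A. Rieder. FEM-BEM mortar coupling for the Helmholtz problem in three dimensions. *Comput. Math. Appl.* 80 (2020).
19. W. McLean. *Strongly Elliptic Systems and Boundary Integral Equations*. Cambridge University Press, 2000.
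20. J. M. Melenk, I. Perugia, A. Rieder. FEM-BEM coupling for the high-frequency Helmholtz problem. arXiv:2407.04428.
21. J. M. Melenk, S. Sauter. Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions. *Math. Comp.* 79 (2010).
22. J. M. Melenk, S. Sauter. Wavenumber explicit convergence analysis for Galerkin discretizations of the Helmholtz equation. *SIAM J. Numer. Anal.* 49 (2011).
23. C. B. Morrey, L. Nirenberg. On the analyticity of the solutions of linear elliptic systems of partial differential equations. *Comm. Pure Appl. Math.* 10 (1957).
24. J. Nečas. *Direct Methods in the Theory of Elliptic Equations*. Springer, 2012.
25. F.-J. Sayas. The validity of Johnson–Nédélec's BEM–FEM coupling on polygonal interfaces. *SIAM J. Numer. Anal.* 47 (2009).
26. A. H. Schatz. An observation concerning Ritz–Galerkin methods with indefinite bilinear forms. *Math. Comp.* 28 (1974).
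27. E. Schulz, R. Hiptmair. Spurious resonances in coupled domain-boundary variational formulations of transmission problems in electromagnetism and acoustics. *Comput. Methods Appl. Math.* 22 (2022).
28. O. Steinbach. A note on the stable one-equation coupling of finite and boundary elements. *SIAM J. Numer. Anal.* 49 (2011).
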